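\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cnj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{res}[thm]{Result}

\def\cF{{\cal F}}
\def\cN{{\cal N}}
\def\cX{{\cal X}}
\def\eps{{\varepsilon}}

\begin{document}

\title{Universal Cycles for Subsets Exist\\ When $n-k$ Is a Large Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A cyclic sequence over $[n]$ is a {\it Ucycle packing} for $k$-subsets if its
blocks of $k$ consecutive entries are different $k$-subsets of $[n]$, and a
{\it universal cycle} if all $k$-subsets arise. Universal cycles require
$n\mid\binom nk$. This condition is known to suffice when $k$ is fixed and $n$
is large, and not to suffice when $n=k+2$. We prove that it suffices when
$n-k$ is any fixed integer $s\ge160$ and $n$ is large. More generally, in this
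range the longest Ucycle packing has length exactly
$n\lfloor\binom nk/n\rfloor$.
\end{abstract}

\section{Introduction}\label{Intro}

An {\it $(n,k)$-Ucycle packing} is a cyclic sequence over $[n]=\{1,\dots,n\}$
whose blocks of $k$ consecutive entries are pairwise different $k$-element
sets. It is a {\it universal cycle}, or {\it $(n,k)$-Ucycle}, if every
$k$-subset of $[n]$ is among them. Thus $1352412345$ is a $(5,2)$-Ucycle.

Each occurrence of a symbol lies in $k$ blocks. Hence all symbols occur equally
often in a Ucycle, and $n$ divides $\binom nk$. Chung, Diaconis and Graham
asked for a converse.

\begin{cnj}[\cite{CDG}]\label{CDGc}
For each $k$ there is an $n_0(k)$ such that an $(n,k)$-Ucycle exists whenever
$n\ge n_0(k)$ and $n\mid\binom nk$.
\end{cnj}

Jackson \cite{Jac}, Hurlbert \cite{Hur} and Rudoy \cite{Rud} gave constructions
for small $k$. Curtis, Hines, Hurlbert and Moyer \cite{CHHM} found packings of
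length $(1-o(1))\binom nk$ for every fixed $k$, and D\c{e}bski and Lonc
\cite{DL} extended this to $k=o(n)$. Glock, Joos, K\"uhn and Osthus then
settled the conjecture, using the existence of hypergraph designs.

\begin{res}[\cite{GJKO}]
Conjecture \ref{CDGc} is true.
\end{res}

Their proof needs $n$ to be very large in terms of $k$, while the truth appears
to be quite different. On the evidence of computations by Jackson, it is
suggested in \cite{CHHM} that $n_0(k)=k+3$ may suffice. This would be best
possible, by a theorem of Stevens et al.

\begin{res}[\cite{Ste}]
There is no $(k+2,k)$-Ucycle with $k\ge2$.
\end{res}

The suggestion predicts Ucycles when $s=n-k$ is fixed and $n$ grows. This is the
most rigid range of the problem. Only $s$ symbols may follow a given block, so
a construction has a bounded number of choices for each set that it must cover.
The recent solution of the Bailey--Stevens conjecture gives many short cycles
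here.

\begin{res}[\cite{Bah,FL,HHD}]\label{Wreath}
If $s\ge3$ is fixed, $n$ is large and $n\mid\binom ns$, then the $s$-subsets of
$[n]$ can be partitioned into families, each consisting of the $n$ intervals of
length $s$ in some cyclic order of $[n]$.
\end{res}

On taking complements, the $(n-s)$-subsets are partitioned into $\binom ns/n$
packings of length $n$. These cannot simply be merged, because splicing two
packings requires them to agree in $k-1$ consecutive places. To our knowledge,
the literature contains no $s\ge2$ for which $(n,n-s)$-Ucycles are shown to
exist for infinitely many $n$. We prove the following.

\begin{thm}\label{Main}
Let $s\ge160$, let $n$ be sufficiently large in terms of $s$, and put $k=n-s$.
Then the longest $(n,k)$-Ucycle packing has length
$$n\left\lfloor \frac1n\binom nk\right\rfloor .$$
In particular, an $(n,k)$-Ucycle exists if and only if $n\mid\binom nk$.
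\end{thm}

We first cover nearly all sets with very long cycles. Each of them repeats one
word many times while a few of its letters change. There are so few cycles that
they can be joined at small cost. The errors that remain are removed by
interchanging neighbouring entries, along routes prepared in advance.

Several of these ideas have earlier forms. Repeating a word with shifted symbols
is the method of \cite{Jac,Hur,CHHM}, and products of cycles appear in
\cite{Rud}. Splicing cycles into a common backbone is the plan of \cite{GJKO}.
Our error correction is an instance of absorption \cite{RRS}. Like the absorbers
of \cite{DP}, it has to be nearly linear in size, and its use of switching
networks resembles the use of sorting networks in \cite{KLOP}. Interchanges of
neighbouring vertices also occur in \cite{FL}, where they serve to verify an
integrality condition and to adjust weights. We use neither Result
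\ref{Wreath} nor the existence of designs.

\section{General Technique}\label{GenT}

Throughout, $s\ge160$ is fixed, $k=n-s$, and $n$ is large. Implied constants
depend only on $s$. The elements of $[n]$ are {\it symbols}. We write $F+x$ and
$F-x$ for adding and removing an element, and we put
$$r=37,\qquad j=s-r,\qquad h=s-11,\qquad q=n^{0.6}.$$

A {\it window} is a word of $k$ distinct symbols. Its {\it hand} is the set of
$s$ symbols that it misses. A {\it trail} is a word, and a {\it tour} is a cyclic
word, in which any $k$ consecutive entries form a window. Hands are counted with
multiplicity, so a packing is a tour with no repeated hand. A trail is extended
to the right by appending any symbol of its last hand. That symbol is
{\it dropped} from the hand, and the first entry of the old window is
{\it picked up}. Extension to the left is symmetric.

Two tours that contain the same word of length $k-1$ can be cut there and
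{\it spliced} into one tour, whose windows are those of both.

If $|F|=s-1$, then any cyclic order of $[n]\setminus F$ is a tour of length
$k+1$ whose hands are all the sets $F+x$. We call it a {\it star} with
{\it centre} $F$. Stars whose centres differ in at least two elements share no
hand. Pieces of stars allow us to travel between arbitrary orderings.

\begin{lem}\label{Travel}
Let $Y\subset Y^+$, with $|Y|=h$ and $|Y^+|=s-3$. Let $\omega,\omega'$ be windows
whose hands intersect exactly in $Y^+$. Then there is a trail of length $O(n^2)$
from $\omega$ to $\omega'$ whose hands are distinct and all contain $Y$.
\end{lem}

\begin{proof}
Store the symbols outside $Y$ in five registers of two symbols each, and in a
circle of $k+1$ places, one of which is marked. The centre consists of $Y$ and the
contents of the registers. The window is read round the circle, starting after
the marked place and omitting it. Advancing the mark is a step of a trail. So is
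a {\it trade}, in which we advance the mark and exchange the symbols in its old
and new places with those of a register, in any order. Any sequence of trades can
be performed, and the mark left anywhere, with at most $k$ plain advances for each
centre. It therefore suffices to find $O(n)$ trades that produce the final
arrangement, through centres that pairwise differ in at least two elements.

Four registers, grouped into two {\it clocks}, hold the eight {\it idle} symbols of
$Y^+\setminus Y$ at the start and at the end. Two trades with the fifth register
transpose two neighbouring places. So four trades exchange any place with a given
entry of that register. Hence $O(n)$ trades $\tau_1,\dots,\tau_L$ with the fifth
register produce the final arrangement. We perform them in $L$ stages.

In stage $i$, choose two disjoint pairs of neighbouring places, with contents
$K_i$. These places must avoid those chosen in stage $i-1$ and those used by
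$\tau_i$ and $\tau_{i+1}$. Also $K_i$ must have at most two elements in each centre
seen so far. This is possible, since each of $O(n)$ centres excludes $O(1)$ of
$\Omega(n^2)$ choices. Trade $K_i$ into a clock that holds idle symbols. If $i>1$,
undo the two trades that loaded $K_{i-1}$ into the other clock. Then perform
$\tau_i$. After stage $L$, unload $K_L$.

The first and last centres contain eight idle symbols, and their fifth registers
are disjoint. The second and the penultimate contain six, and we unload $K_L$ in
such an order that they miss different idle pairs. Every other centre contains at
most four idle symbols and occurs in a period during which some $K_i$ is fully
loaded. In this period the numbers of idle symbols are $0,2,4$ before $\tau_i$ and
$4,2,0$ after it (part of this list is absent if $i=1$ or $i=L$). The pair picked
up by $\tau_i$ lies in the latter centres and is disjoint from the former. Finally,
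every centre before the period misses at least two elements of $K_i$. So any two
centres differ in at least two elements.
\end{proof}

We can afford this lemma only rarely, so most hands must lie in long tours. To
build these, partition $[n]$ into $m=\Theta(n^{0.4})$ intervals, called
{\it classes}, whose sizes lie in $[q,4q]$ and are pairwise coprime. Such sizes
exist. Subtract distinct primes in $[q,1.1q]$ from $n$ until the remainder lies in
$[q,2.1q)$. Take the remainder as the last size, unless one of the chosen primes
divides it, in which case add it to that prime.

Let $g=\lfloor(q-1)/2\rfloor$. By Walecki's construction, the complete graph on
each class contains $g$ edge-disjoint Hamilton cycles. Orient them, and index them
by the {\it gears} $c=1,\dots,g$.

A {\it frame} is a set $B$ of $r$ classes. A {\it setting} of $B$ is a set $T$ with
one symbol from each of these classes, and $\|B\|$ is the number of settings. Let
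$\phi_c(T)$ be obtained by replacing each element of $T$ by its predecessor in gear
$c$. By the Chinese remainder theorem, $\phi_c$ permutes the settings of $B$ in a
single cycle.

A {\it link} is a pair $\lambda=(B,Z)$, where $Z$ is a set of $j-2$ symbols outside
the classes of $B$. Its {\it vertex set} $V_\lambda$ consists of the symbols outside
$Z$ and outside those classes. A {\it lane} in $\lambda$ consists of a gear $c$ and a
cyclic word. The word contains each vertex once and, for each $A\in B$, exactly
$|A|-1$ further letters called {\it $A$-slots}. Any two slots are separated by at
least two vertices. The word has length $k+2$. Its {\it edges} are its pairs of
neighbouring vertices.

\begin{lem}\label{Lane}
Repeat the word of a lane $\|B\|$ times and, for each $A\in B$, fill the successive
$A$-slots with successive elements of the cycle of gear $c$ on $A$. The result is a
tour. As $T$ runs over the settings of $B$, its hands are
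\begin{itemize}
\item $T\cup Z\cup e$, for each edge $e$ of the lane;
\item $T\cup Z\cup\{a^+,w\}$, for each $A\in B$ and each vertex $w$ next to an
$A$-slot, where $a^+$ is the successor in gear $c$ of the element of $T\cap A$.
\end{itemize}
\end{lem}

\begin{proof}
Any $k$ consecutive entries account for all letters of the word except two
neighbouring ones. They contain $|A|-1$ consecutive elements of the cycle on $A$,
or $|A|-2$ if an $A$-slot is omitted. So they form a window with a hand of the
stated form. Moving the window $k+2$ places advances it by $|A|-1$ along the cycle
on each $A$. This replaces $T$ by $\phi_c(T)$, so each setting occurs once.
\end{proof}

We identify a lane with its tour. Suppose that $u,x,y,v$ are consecutive vertices
of its word. The window with hand $T\cup Z\cup\{x,y\}$ is followed by the entries
$x,y$. Interchanging these two entries is the {\it switch at $T$} on the directed
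path $uxyv$. As sets, only the window ending with the first entry and the window
starting with the second entry change. We obtain a tour in which two hands have
been replaced:
\begin{equation}\label{Switch}
\begin{aligned}
T\cup Z\cup\{y,v\}&\ \longmapsto\ T\cup Z\cup\{x,v\},\\
\phi_c(T)\cup Z\cup\{u,x\}&\ \longmapsto\ \phi_c(T)\cup Z\cup\{u,y\}.
\end{aligned}
\end{equation}
The effects of switches on disjoint pairs of entries add up, provided that no hand
is replaced by two of them.

\section{Main Result}\label{MainS}

Let $\ell$ be the remainder of $\binom nk$ modulo $n$. Since
$s\binom ns=n\binom{n-1}{s-1}$, the number $s\ell/n$ is an integer less than $s$.
Thus $\ell\le n-n/s<k$. Let $\cX$ consist of the $\ell$ cyclic intervals of length
$s$ that start at $\lfloor in/\ell\rfloor$, for $1\le i\le\ell$. Every symbol lies
in exactly $s\ell/n$ of them. We shall construct a tour in which each hand outside
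$\cX$ occurs once and no hand in $\cX$ occurs. Note that each symbol is missed by
exactly $k\lfloor\binom nk/n\rfloor$ of the desired hands.

\subsection{Distributing the Hands}\label{Dist}

We first set aside room for Lemma \ref{Travel}. Fix a maximal family of $h$-sets of
classes in which any two share at most $h-14$ classes, and call its members
{\it patterns}. Maximality gives $\Omega(m^{h-13})$ patterns. Since any $h-13$
classes lie in at most one pattern, there are $O(m^{h-13})$ patterns, and each class
lies in $O(m^{h-14})$ of them.

A hand is {\it near} a pattern if it meets at least $h-1$ of its classes. It is
{\it reserved} if it meets all classes of some pattern. No hand is near two
patterns, because $2(h-1)-s=h-13$. Only $O(n^sm^{-12})$ hands are near a pattern.

A {\it core} is a set with one symbol from each class of some pattern. Two cores
are {\it separated} if they differ in at least $12$ elements, so that no hand
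contains both. There are $\Omega(m^{h-13}q^h)=\Omega(q^{11}n^{s-22.8})$ cores that
avoid any given $o(m)$ classes, and each core fails to be separated from only
$O(q^{11})$ others. Therefore:
\begin{equation}\label{Cores}
\parbox{0.84\textwidth}{Given $O(n^{s-23})$ cores and $o(m)$ classes, some core is
separated from all these cores and avoids all these classes.}
\end{equation}

An element of a set is {\it lone} if no other element of the set lies in its class.
A hand is {\it bad} if it has fewer than $r$ lone elements. The hands in $\cX$ are
bad. A bad hand meets at most $(s+r-1)/2$ classes, so the number of bad hands is
\begin{equation}\label{Bad}
O\big(m^{(s+r-1)/2}q^s\big)=O(n^{0.8s+7.2})=O(n^{s-24}).
\end{equation}

From now on we consider only those links $(B,Z)$ for which $T\cup Z$ meets at most
$h-2$ classes of every pattern, where $T$ is any setting of $B$. A {\it station} is
a link together with a setting $T$, and its {\it elements} are those of $T\cup Z$.

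Next we distribute the hands among the links at random. Put
$$p=(\log n)^{-10},\qquad \beta=e^{-\sqrt{\log n}},\qquad
\rho=\binom sr^{-1}\binom j2^{-1}.$$
Thus $\beta=n^{-o(1)}$, but $\beta$ is smaller than every fixed power of $p$. A
{\it cell} consists of all hands with given numbers of elements in the classes.
Make the following choices independently.
\begin{enumerate}
\item Colour each cell, and its hands, red, pink, blue or white, with probabilities
$p$, $p$, $\beta$ and $1-2p-\beta$.
\item For each cell choose $r$ of the positions $1,\dots,s$ uniformly. In each hand
$S$ of the cell, written in increasing order, they mark an $r$-set $T$.
\item If all elements of $T$ are lone in $S$, then $T$ is a setting of a frame $B$.
Choose a pair $e\subset S\setminus T$ uniformly, making one choice for each
$(B,S\setminus T)$. We say that $S$ has the {\it label} $(T,e)$.
\item Suppose that $T$ is a setting of $B$, and that $S\setminus T$ consists of one
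element of a class $A\in B$ and a $(j-1)$-set $X$ outside the classes of $B$. Choose
$w\in X$ uniformly, making one choice for each $(B,A,X)$. If $w$ is lone in $S$ and
$S$ is not blue, call $w$ an {\it $A$-neighbour} for $(B,X-w)$.
\end{enumerate}
For a link $\lambda=(B,Z)$, let $G_\lambda$ be the graph on $V_\lambda$ whose edges
are the pairs $e$ for which $T\cup Z\cup e$ has label $(T,e)$ and is not reserved.
Give $e$ the colour of this hand. None of this depends on the setting $T$. We say
that the station $(\lambda,T)$ {\it owns} the hand. A hand has at most one owner.

\begin{lem}\label{Typical}
For any constant $C$, the choices can be made so that the following hold.
\begin{itemize}
\item[(a)] Take at most $C$ sets $E$ of size $s-1$. For each, prescribe the colour
of $E+w$, and possibly its label in terms of $E$ and $w$. Let $\theta$ be the
probability that all prescriptions hold for a symbol $w$ in a class met by no $E$.
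Then they all hold for $\theta n+O(n^{0.9})$ symbols $w$.
\item[(b)] Every link $(B,Z)$ has at least $j\rho n/2$ $A$-neighbours for each
$A\in B$.
\end{itemize}
\end{lem}

\begin{proof}
In (a), discard the $O(q)$ symbols in classes met by some $E$. The contributions
of the other classes depend on disjoint sets of cells, so they are independent.
Each is at most $4q$. By Hoeffding's inequality, a deviation of $n^{0.9}$ has
probability $\exp(-\Omega(n^{0.2}))$. There are only polynomially many lists of
prescriptions. The same argument gives (b), since a symbol in a new class is an
$A$-neighbour with probability $2(1-\beta)\binom sr^{-1}/(j-1)=(1-\beta)j\rho$.
\end{proof}

Fix such choices, with $C$ large in terms of $s$. Let $H$ be the white or the pink
subgraph of some $G_\lambda$, and let $\theta$ be $\rho$ times the probability of
its colour. All degrees in $H$ are $\theta n+O(n^{0.9})$. Any two vertices have at
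least $\theta^2n/2$ common neighbours, and the number is $\theta^2n+O(n^{0.9})$ if
they lie in different classes. For $|X|\ge n^{0.95}$ it follows that
$$\sum_{v}\big(|N_H(v)\cap X|-\theta|X|\big)^2=O(|X|^2n^{0.9}),$$
so $H[X]$ has average degree at least $\theta|X|/2$ by the Cauchy--Schwarz
inequality. Hence, if $H'$ is obtained from an induced subgraph of $H$ by deleting
at most $D$ edges at each vertex, then its independence number satisfies
\begin{equation}\label{Indep}
\alpha(H')\le n^{0.95}+2D/\theta .
\end{equation}

We shall often need to place many small configurations at once. The following
random greedy lemma is of a standard kind (see \cite{Kee}). It is used for sets of
size $d=s$ or $d=j$. When $d=j$, a frame and one of its settings $T$ are fixed, and
all symbols lie outside the classes of the frame. In that case the colour and label
of a set $X$, and the classes that it meets, mean those of $T\cup X$.

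A multiset of sets is {\it $\Delta$-spread} if every set $I$ with $|I|<d$ lies in at
most $\Delta n^{d-1-|I|}$ of its members. A {\it template} is a family of distinct
$d$-sets made of symbols and {\it variables}. Each set contains a variable, and each
variable lies in $O(1)$ sets. Each set has a required colour, and possibly a required
label $(T,e)$, in which any symbol of $T$ is lone among the symbols of the set. Two
sets with exactly the same variables must require the same colour and, if both
require labels, the same $T$.

\begin{lem}\label{Embed}
Suppose that the sets of symbols in the members of a template form a $\Delta$-spread
multiset, where $\Delta\ge n^{0.1}$. Let $\cF$ be a $\Delta$-spread family of
$d$-sets, and let $\pi$ be the least probability of a required colour. Suppose that
$\Delta\pi^{-C}=o(n)$ for every constant $C$. Then symbols can be substituted for
the variables so that all requirements hold, and:
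\begin{itemize}
\item[(a)] the resulting sets are distinct, lie outside $\cF$, and form an
$O(\Delta\pi^{-O(1)})$-spread family;
\item[(b)] each variable receives a class different from those of $O(1)$ specified
symbols and other variables (the specification being symmetric between variables);
\item[(c)] a subset of a template set meets at most $\max(h-3,t)$ classes of any
pattern, where $t$ is the number met by its original symbols.
\end{itemize}
\end{lem}

\begin{proof}
We always include in (b) every other element of each set that shares a variable with
a set containing the given variable. Treat the variables one at a time. Forbid the
classes excluded by (b). Forbid also the classes of every pattern of which some set
containing the variable already meets at least $h-3$ classes. There are $O(1)$ such
patterns, so $O(q)$ values are forbidden. This ensures (b) and (c).

A set is completed when its last variable is treated. Two sets completed together
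are distinct, and they lie in different cells unless they have the same variables.
Their requirements are therefore compatible. By Lemma \ref{Typical}, at least
$\theta n$ permitted values satisfy them, where $\theta=\Omega(\pi^{O(1)})$. Choose
uniformly among those values that repeat no completed set and give no member of
$\cF$. Stop if the completed sets cease to be $K\Delta\theta^{-d}$-spread, where $K$
is a large constant. Until then at least $\theta n/2$ values are available.

Fix $I$ with $|I|<d$. Split the template into $O(1)$ subfamilies, in each of which
no two sets share a variable. If the original symbols of a set meet $I$ in $I_0$,
give the set weight $(K'/\theta n)^{|I\setminus I_0|}$, for a suitable constant $K'$.
It can come to contain $I$ only if $|I\setminus I_0|$ of its variables take values in
$I$. So any $z$ sets of one subfamily all come to contain $I$ with probability at
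most the product of their weights. The weights sum to at most some
$\mu=\Theta(\theta^{-d}\Delta n^{d-1-|I|})$, which does not depend on $K$. For
$z=\lceil6\mu\rceil$, the probability that $z$ sets of the subfamily come to contain
$I$ is at most $\mu^z/z!\le2^{-z}$. By a union bound, with high probability we never
stop.
\end{proof}

\subsection{Reserving Docks}\label{Docks}

We now list the objects that may later be attached to a common backbone.
\begin{itemize}
\item For each link there will be $a=\lceil n/\log n\rceil$ lanes of each of the
{\it types} $0,1,2$, and $\lceil\rho n\rceil$ {\it ordinary} lanes. Their words and
gears are not yet chosen.
\item Put $M=n^{25}$. There are $2M$ {\it single} stars. For each $x<n$ there are also
$2M$ {\it pairs} of stars, with centres of the form $F+x$ and $F+(x+1)$. Each single
star and each pair has its own core, contained in its centre or centres.
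\item Each bad hand is an object.
\end{itemize}
There are $O(m^rn^{j-1})=O(n^{s-23.2})$ lanes. By \eqref{Bad} there are
$O(n^{s-23})$ objects in all.

Arrange the objects cyclically. Between objects $i$ and $i+1$ choose a core $Y_i$,
and a set $Y_i^+\supset Y_i$ of $s-3$ symbols in different classes. By \eqref{Cores}
we can do this greedily, keeping all cores separated, including those of the stars.
We make $Y_i^+$ avoid the classes met by $Y_{i\pm1}^+$ and by the two adjacent objects
(that is, by their stations, centres or bad hands). If an adjacent object is a lane,
we also avoid the classes of the $O(n^{0.3})$ symbols that have already been used
$n^{0.7}$ times next to lanes of its link.

Suppose that a window with hand $H$ begins with the word
$$w_1\dots w_s\ y_1z_1y_2z_2\dots z_{s-4}\,y_{s-3},$$
where the $w$'s and $z$'s are new variables and $y_1,\dots,y_{s-3}$ list $Y_i^+$, with
$y_{s-3}\in Y_i$. A {\it ramp} from $H$ to $Y_i^+$ is the following extension to the
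right. While picking up the $w$'s, drop the elements of $H$, symbols before variables.
If $H$ is a bad hand, first drop a symbol that is not lone. While picking up the rest
of the word, always drop the oldest variable. The last hand consists of $Y_i^+$ and
three variables. Ramps to the left are symmetric.

For each frame choose settings $T_0,T_1,T_2$ such that the sets
$$N(T_t)=\{T_t\}\cup\{\phi_c(T_t):1\le c\le g\}\qquad(t=0,1,2)$$
are pairwise disjoint. The {\it dock} of object $i$ is a short trail with a ramp to
$Y_{i-1}^+$ on its left and a ramp to $Y_i^+$ on its right. Its middle is as follows.

For a lane of type $t$ in $(B,Z)$, put $U=T_t\cup Z\cup\{x_1,x_2,x_3\}$, with new
variables $x_1,x_2,x_3$, and choose distinct $f,f'\in Z$. Use $T_0$ for ordinary lanes.
For a star with centre $F$, put $U=F\cup\{x_1,x_2\}$, and choose distinct elements
$f,f'$ of its core that are lone in $F$. In both cases the middle is $f'\omega f$, with
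hands $U-f'$ and $U-f$. Here $\omega$, the {\it block} of the object, is an ordering of
$[n]\setminus U$. The ramps prescribe a bounded initial segment $\omega^+$ and a bounded
final segment $\omega^-$ of $\omega$. The hands of the dock do not depend on the rest of
$\omega$.

The word of each lane will be made to contain the directed {\it dock path}
$\omega^-x_1x_2x_3\,\omega^+$. Its tour then has consecutive hands $U-x_3$ and $U-x_1$,
and we take the overlap of their windows as $\omega$. For a star we take any suitable
$\omega$ and use the cyclic order $\omega x_1x_2$.

For a bad hand $S$, the middle is a single window with hand $S$. However, if
$S\in\cX$, or if $S$ has already occurred in another dock, we replace $S$ by a set of
$s$ new variables.

\begin{lem}\label{DockLem}
The variables can be chosen so that the following hold.
\begin{itemize}
\item[(a)] The hands of all docks are distinct, avoid $\cX$, and include every bad hand
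outside $\cX$. Each of them is blue or bad.
\item[(b)] Only the last hands of ramps are reserved. The two of these that contain
$Y_i^+$ intersect exactly in $Y_i^+$.
\item[(c)] The dock paths of a link $\lambda$ are edge-disjoint pink paths in
$G_\lambda$, and each vertex lies on $O(n^{0.71})$ of them.
\end{itemize}
\end{lem}

\begin{proof}
Apply Lemma \ref{Embed} with $d=s$, first to the docks of all lanes and stars. Require
their hands to be blue. For each edge $e$ of a dock path, include the set
$T_0\cup Z\cup e$, and require it to be pink with label $(T_0,e)$. These sets have at
most two variables, while the hands in the dock of a lane have at least three. So we
have a template.

Then, for $b=1,\dots,s$ in turn, apply the lemma to the docks of all bad hands that
meet exactly $b$ classes, requiring each hand that contains a variable to be blue. Such
a hand meets more than $b$ classes. It therefore differs from every bad hand treated so
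far. In every round we avoid $\cX$ and the sets already placed by the lemma.

Each set of symbols that occurs is a subset of one of the following: a set $T_t\cup Z$,
used $O(n)$ times; a set $T_0\cup Z+y$ with $y\in Y_i^+$, used $O(n^{0.7})$ times; a
centre or a set $Y_i^+$, used $O(1)$ times; or an $(s-1)$-set obtained by removing a
non-lone element from a bad hand, used $O(q)$ times. They are thus $O(n^{0.7})$-spread.
Each of the $s+1$ rounds loses a factor $n^{o(1)}$, which gives the bound in (c).

Lemma \ref{Embed}(b) keeps the elements of each dock distinct, and also the variables in
neighbouring docks. The symbols of a template set meet at most $h-1$ classes of every
pattern, except in the last hand of a ramp. Lemma \ref{Embed}(c) shows that no other
template set becomes reserved. A bad hand meets too few classes to be reserved.
\end{proof}

Give each lane an independent random gear. By Chernoff's inequality we may assume the
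following for each link and gear. There are $(1+o(1))a/g$ lanes of each type and
$(1+o(1))\rho n/g$ ordinary lanes, and each vertex lies on $O(n^{0.11})$ of their dock
paths.

We shall always place an $A$-slot between two $A$-neighbours, and never put a vertex
next to an $A$-slot in two lanes of the same link and gear. Cycles of different gears
are edge-disjoint. So the hands of the second kind in Lemma \ref{Lane}, taken over all
lanes, are distinct and have no owner. They are not blue, bad or reserved. The lanes of
one link and gear need at most $(1+o(1))8q\rho n/g\le17\rho n$ $A$-neighbours. By Lemma
\ref{Typical}(b), the neighbours of the slots of a lane can therefore be chosen greedily,
all distinct, and avoiding any given $o(n)$ vertices. We regard a slot with its two
neighbours as a short path. Lanes will be completed by the next lemma.

\begin{lem}\label{Close}
Suppose that $t\ge1$ disjoint paths are given in $V_\lambda$, and let $Q$ be the set of
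remaining vertices. Let $H$ be a graph on $V_\lambda$ in which any two vertices have more
than $t+\alpha(H[Q])+1$ common neighbours in $Q$. Then edges of $H$ join the paths into
one cycle through all of $V_\lambda$.
\end{lem}

\begin{proof}
Join the paths into one path through $t-1$ vertices of $Q$. The graph induced on the
rest of $Q$ has connectivity greater than its independence number. By the theorem of
Chv\'atal and Erd\H{o}s \cite{CE}, it has a Hamilton path between any two vertices. Apply
this to distinct neighbours of the two ends.
\end{proof}

\subsection{Building Absorbers}\label{Abs}

For a link $\lambda=(B,Z)$, let $R_\lambda$ be the graph of all pairs $xy$ in $V_\lambda$
that satisfy one of the following conditions:
\begin{itemize}
\item the hands $T\cup Z\cup\{x,y\}$ are red or blue;
\item $x$ and $y$ lie in the same class;
\item $x$ and $y$ lie in classes of a pattern of which $T\cup Z$ meets at least $h-3$
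classes.
\end{itemize}
Its maximum degree is $O(pn)$. A {\it correction} at the station $(\lambda,T)$ is a
function $f$ from the pairs of $V_\lambda$ to $\{0,\pm1\}$ that is negative only on red or
pink edges of $G_\lambda$, and positive only on edges of $R_\lambda$. We also view $f$ as a
function on hands, through $e\mapsto T\cup Z\cup e$. It is {\it balanced} if
$\sum_yf(xy)=0$ for every vertex $x$.

\begin{lem}\label{Absorb}
The lanes of types $0,1,2$ can be built with the following properties.
\begin{itemize}
\item[(a)] Apart from their dock paths, the lanes of a link $\lambda$ use every red and
pink edge of $G_\lambda$ exactly once, every white edge at most once, and no other pair.
\item[(b)] Given a balanced correction at every station, there are switches that add the
sum of the corrections to the multiplicities of the hands, and that alter no block.
\end{itemize}
\end{lem}

\begin{proof}
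We treat each frame $B$ separately, and write a hand $T\cup X$ as $X$ when $T$ is
understood. For $(j-1)$-sets $P,P'$, the {\it swap} $(P,P';x,y)$ is the formal sum
$$[P+y]-[P+x]+[P'+x]-[P'+y].$$
It {\it releases} $P+x$ through $x$, and it releases $P'+y$ through $y$. We first express
all balanced corrections through a small fixed system of swaps. We then express swaps
through switches.

\medskip\noindent{\it Step 1: networks.}
Given at most $N$ inputs and at most $N$ outputs, a Bene\v{s} network \cite{Ben} is a
digraph with $O(N\log N)$ nodes and all in- and out-degrees at most $2$, in which any
equally large sets of inputs and outputs are joined by vertex-disjoint paths. By adding
nodes, we may assume that each terminal has degree $1$ and has its own neighbour of degree
$2$. Suppose that the terminals are $b$-sets. Represent each other node by $b$ new
variables. Replace each arc by $b$ {\it steps}, each of which replaces one element of the
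tail by one element of the head. Arcs that leave the same node begin by removing different
elements. Arcs that enter the same node end by inserting different elements.

For each link $\lambda=(B,Z)$ take two such networks with $b=2$, called {\it copies} 1
and 2. In both, the inputs are the red and pink edges of $G_\lambda$, and the outputs are
the edges of $R_\lambda$. The two arcs that leave an input, one in each copy, begin by
removing different ends. To a step $\{v,x\}\to\{v,y\}$ assign a set $Q$ of $j-1$ new
variables and the swap
$$(Z+v,\,Q;\,x,y).$$

Choose a symbol $o=o(\lambda)$ outside the classes of $B$, so that each symbol is chosen
for $O(n^{j-3})$ links of the frame. Once the variables of the two copies have values (see
Step 3), build for each copy and each vertex $x\ne o$ a network $\cN_x$ with $b=j-1$. Its
inputs are the sets $Q$ of the steps that remove $x$. Its outputs are the sets $Q$ of the
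steps that insert $x$. To a step $P\to P-u+u'$ of $\cN_x$ assign the swap
$$(P-u+x,\,P-u+o;\,u,u').$$
The swaps along a path of $\cN_x$ from $Q$ to $Q'$ sum to
$[Q+o]-[Q+x]+[Q'+x]-[Q'+o]$.

Let $f$ be a balanced correction, and take either copy. Join the edges with $f=-1$ to those
with $f=1$ by disjoint paths. Since $f$ is balanced, their steps remove each vertex $x$ as
often as they insert it. So we can join the corresponding inputs and outputs of each $\cN_x$
by disjoint paths. Add up the swaps on all these paths. The terms at the set $Q$ of a step
that replaces $x$ by $y$ are
$$\big([Q+x]-[Q+y]\big)+\big([Q+o]-[Q+x]\big)+\big([Q+y]-[Q+o]\big)=0,$$
also when $x=o$ or $y=o$. Hence the total is $f$, and no set is released twice in this sum.

In the whole system each set is released by at most two swaps, and then through different
elements. Each red or pink edge is released by one swap of each copy.

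\medskip\noindent{\it Step 2: from swaps to switches.}
Consider a swap that releases $P+x$ through $x$, replacing $x$ by $y$. Choose a
{\it partner} in $P$ as follows. If $P+x$ is also released through another element, that
element is the partner. If $P=Z+v$ as above, the partner is $v$, which agrees with the
first rule. Otherwise it is any variable of $P$.

Take $(j-1)$-sets $P=P_0,P_1,\dots,P_{2j-2}$, each obtained from the last by replacing one
element, starting with the partner. Here $P_{j-1}$ and $P_{2j-2}$ are disjoint sets of new
variables. The two releases of a swap use different sets $P_{j-1}$ and the same set
$P_{2j-2}$, and they insert different elements last. Write $P_i=Z_i+u_i$ and
$P_{i+1}=Z_i+v_i$. We {\it plant} the path
$$u_i\,x\,y\,v_i$$
in the link $(B,Z_i)$. Its edges correspond to the $j$-sets $P_i+x$, $Z_i+x+y$ and
$P_{i+1}+y$.

Direct these paths alternately, so that consecutive ones traverse $xy$ in opposite
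directions. Suppose that they all lie in lanes of one gear $c$. Write $\delta_T(P)$ for
$[P+y]-[P+x]$ at the setting $T$. By \eqref{Switch}, the switch at $T$ on $v_iyxu_i$ has the
effect $\delta_T(P_i)-\delta_{\phi_c(T)}(P_{i+1})$. On $u_ixyv_i$ it has the effect
$\delta_{\phi_c(T)}(P_i)-\delta_T(P_{i+1})$. The number of paths is even, so the effects
telescope to
$$\delta_T(P_0)-\delta_T(P_{2j-2})$$
if we switch on every path at the appropriate setting. That setting is $T$ when the first
path is directed towards the partner, and $\phi_c^{-1}(T)$ otherwise. Adding the two releases
cancels the terms at $P_{2j-2}$ and gives exactly the swap at $T$.

Suppose that a set is released twice, through $x$ and through $x'$. The two first paths then
have the forms $x'xyv$ and $xx'y'v'$ and lie in the same link. Merge them into the directed
path $vyxx'y'v'$. Its two switches involve the disjoint pairs $yx$ and $x'y'$. They can replace
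the same hand only if the set is released twice at one setting, which never happens in Step 1.

The merged paths at red and pink edges have type $0$, and we direct them so that copy 1
switches at $T$. Every other planted path has type $1$ or $2$, according to its copy.

\medskip\noindent{\it Step 3: choosing the variables.}
The edges of the planted paths correspond to distinct formal $j$-sets. Indeed, each released
set occurs once. The middle edge of a first path contains both exchanged elements, which
distinguishes it from the released sets and from the other middle edges. Every remaining set
contains variables from Step 2, and is determined by these and by the exchanged elements that
it contains. We require all these sets, other than the red and pink inputs, to be white and to
have the label given by the edge of the planted path.

Apply Lemma \ref{Embed} twice, with $d=j$. The first template consists of the sets $Z\cup e$
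for the non-terminal pairs $e$ of the two copies, and the sets $Z+x+y$ for their steps. Their
sets of symbols are $Z$, used $O(pn^2\log n)$ times, and $Z+v$, used $O(pn)$ times. We obtain a
$\Delta_1$-spread family, where $\Delta_1=O(pn\log n)$. In particular, each $\cN_x$ has
$O(\Delta_1)$ terminals.

The second template consists of all remaining sets. Each of their sets of symbols is either a
subset of some $Z+x+y$ from the first template, which is used $O(1)$ times, or a subset of some
$\{x,o(\lambda)\}$, which is used $O(\Delta_1\log n)$ times for each $\lambda$ and $x$. By the
choice of the symbols $o(\lambda)$, we obtain a $\Delta_2$-spread family, where
$\Delta_2=O(pn\log^2n)=O(n/\log^8n)$.

The symbols of each $Z_i$ either lie in $Z$ or number at most one. Lemma \ref{Embed}(c) shows
that each $(B,Z_i)$ is one of our links and that no set is reserved. So the planted paths of each
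link $\lambda$ are edge-disjoint paths of $G_\lambda$, and each vertex lies on $O(\Delta_2)$ of
them.

\medskip\noindent{\it Step 4: completing the lanes.}
Give each released set an independent random gear, and give this gear to the $O(1)$ paths of its
releases. By Chernoff's inequality, we may assume that each vertex lies on $O(n^{0.4}/\log^8n)$
planted paths of any one link and gear. Each link has $\Omega(n^{0.4}/\log n)$ lanes of any given
type and gear. So we can greedily assign each planted path to a lane of its link, type and gear,
in such a way that a lane receives at most $n/\log^2n$ paths, disjoint from each other and from
its dock path.

Build these lanes one at a time. Using unused white edges and common neighbours, join the
planted paths of a lane into one directed path that ends with the dock path. Choose the
neighbours of the slots off this path. Then close up with unused white edges by Lemma
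\ref{Close}. All of this is possible by \eqref{Indep}, because only $O(n/\log n)$ white edges are
ever used at a vertex. This proves (a).

There is no slot between a planted path and the dock path that follows it. So a switch in a lane
of type $t$ alters the block only if it is made at $T_t$. Thus copy 1 can be used at the setting
$T$ unless $T\in N(T_1)\cup\{T_0\}$. Copy 2 can be used unless
$T\in N(T_2)\cup(N(T_0)-T_0)$. These two sets are disjoint, so every station can use one of its
copies. Different stations use different switches, and no hand is replaced twice. This proves (b).
\end{proof}

\subsection{Covering the White Edges}\label{Cover}

Every pink edge has now been used once in a planted path. We allow it one further use, and call
it {\it free} until that use is made. The edges of dock paths are not free.

\begin{lem}\label{White}
In each link we can build some of the ordinary lanes, called {\it compulsory}, and
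$\lfloor\beta n\rfloor$ others, called {\it spare}, as follows. The compulsory lanes use every
remaining white edge exactly once. All other edges of these lanes, apart from the dock paths,
are distinct free pink edges. The compulsory lanes use $O(n^{0.996})$ pink edges at each vertex.
\end{lem}

\begin{proof}
Choose the neighbours of the slots of all ordinary lanes, avoiding their dock paths. Let the
{\it kit} of a lane be the set of these neighbours together with the vertices of its dock path.
A kit has $O(q)$ vertices, and a vertex lies in $O(n^{0.71})$ kits.

By Lemma \ref{Absorb}(a), all degrees in the graph of remaining white edges are
$\rho(1-\beta)n-6a+O(n^{0.9})$. Every graph of maximum degree $\Delta$ decomposes into
$\Delta/2+O(\Delta^{2/3})$ linear forests \cite{FFJ}. Take such a decomposition, regarding each
forest as spanning. For each vertex $v$, the sum of $2-\deg v$ over all forests is $O(n^{0.9})$.
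So only $O(n^{0.94})$ forests have more than $n^{0.96}$ components. Set their edges aside.

Treat the other forests in turn. Choose an unused ordinary lane at random, from at least
$\rho n/3$ choices, and let $K$ be its kit. Cut the forest into $O(n^{0.98})$ paths of at most
$n^{0.02}$ vertices, and select each with probability $n^{-0.01}$. Let $Q$ be the set of selected
vertices outside $K$. Set aside the edges of the forest that meet $Q\cup K$. We complete the lane
from the rest of the forest, the dock path and the slots, using Lemma \ref{Close} in the graph
$H$ of free pink edges.

The following estimates hold for all forests with high probability, by Chernoff's inequality.
Whatever has happened earlier, a vertex loses an edge of the current forest with probability
$O(n^{-0.01})$. So it loses $O(n^{0.99})$ edges in all, and only $O(n^{0.99})$ pink edges at it
ever cease to be free. Of these, $O(n^{0.98})$ lead into the current set $Q$. By \eqref{Indep},
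$\alpha(H[Q])\le n^{0.98+o(1)}$. There are $O(n^{0.97})$ paths to be joined, and any two vertices
have at least $n^{0.99-o(1)}$ common neighbours in $Q$. Thus Lemma \ref{Close} applies each time.

The edges set aside form a graph of maximum degree $O(n^{0.99})$. Distribute them greedily among
$\lceil n^{0.996}\rceil$ unused ordinary lanes, so that each lane receives a matching of at most
$n^{0.996}$ edges that avoids its kit. These lanes are also compulsory. Take
$\lfloor\beta n\rfloor$ further lanes as spares. Complete all of them with free pink edges by
Lemma \ref{Close}, now taking for $Q$ all vertices not yet placed. Only $O(\beta n)$ pink edges at
a vertex cease to be free. So $\alpha(H[Q])=O(\beta n/p)$, while any two vertices have
$\Omega(p^2n)$ common neighbours in $Q$.
\end{proof}

All blocks are now known; for lanes that were not built, take any block with the right ends. Join
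consecutive docks by Lemma \ref{Travel}, applied to $Y_i\subset Y_i^+$. The result is a tour of
length $O(n^{s-21})$, the {\it backbone}. It contains the block of every lane and star. By Lemma
\ref{DockLem} and the separation of the cores, it has no repeated hand, and it shares no hand with
any star. Its hands are blue, bad or reserved, so it shares none with any lane.

\subsection{Balancing the Errors}\label{Balance}

A {\it selection} consists of the backbone, all lanes of types $0,1,2$, all compulsory lanes, some
spare lanes, some single stars, and one star from each pair. Its {\it error} $\eps(S)$ is the
desired multiplicity of the hand $S$ minus its multiplicity in the selection. By construction
$\eps$ takes values in $\{0,\pm1\}$, vanishes on bad hands and on owned red hands, and is negative
only on owned pink hands. Put
$$D=\sum_S\eps(S),\qquad D_x=\sum_{S\ni x}\eps(S).$$
The number of windows of a tour that contain $x$ is a multiple of $k$. The same holds for the
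desired windows. Hence
\begin{equation}\label{Cong}
D_x\equiv D\pmod k\qquad\hbox{for every }x.
\end{equation}

\begin{lem}\label{Global}
There is a selection with $D=0$ and $D_x=0$ for all $x$.
\end{lem}

\begin{proof}
Start with no spare lanes and half of the single stars. For each $x$, choose the first star in
half of its pairs and the second star in the others. Consider the hands that are near a pattern,
or have two elements in a class, or lie on the backbone, or are covered twice. Only
$O(n^{s-1.004})$ of these contain a given symbol. On all other hands $\eps$ is $1$ if the hand is
blue and $0$ otherwise. By Lemma \ref{Typical},
$$D\sim\beta\binom ns,\qquad D_x\sim sD/n .$$

Let $a_\lambda(x)$ be the number of stations of $\lambda=(B,Z)$ that contain $x$. The symbol $x$
occurs $\|B\|-a_\lambda(x)$ times in a lane of $\lambda$. So $2\|B\|+ka_\lambda(x)$ of its
$(k+2)\|B\|$ hands contain $x$. We would therefore like to add $c_\lambda$ spare lanes of each
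link, where
\begin{equation}\label{LP}
\sum_\lambda c_\lambda\|B\|=C:=\frac D{k+2},\qquad
\sum_\lambda c_\lambda a_\lambda(x)=b_x:=\frac{D_x-2C}{k}.
\end{equation}
Here $\sum_xb_x=(s-2)C$ and $b_x\sim(s-2)C/n$.

First solve \eqref{LP} in real numbers. Equal values $c_\lambda\sim\rho\beta n/2$ satisfy the
first equation. They leave deficits $d_x=o(C/n)$ in the others, with $\sum_xd_x=0$. For each
ordered pair $(x,x')$, move a total weight $d_x/n$ from links $(B,Z'+x')$ to links $(B,Z'+x)$.
Here a unit of $c_\lambda$ has weight $\|B\|$, and we move the same amount for every $(B,Z')$ for
which both links exist. The numbers $\|B\|$ for these $(B,Z')$ sum to $\Omega(n^{s-3})$. The net
gain at $x$ is $d_x$, and each $c_\lambda$ changes by $o(C/n^{s-2})=o(\beta n)$. So \eqref{LP} has
a solution with $0\le c_\lambda\le\lfloor\beta n\rfloor$.

A vertex of the polytope of such solutions has at most $n+1$ non-integral coordinates. Round them
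down and add the corresponding spare lanes. The class sizes are pairwise coprime, so some frame
$B$ has $\|B\|$ coprime to $k+1$. By adding or removing at most $k$ spare lanes of this frame, we
make the new value of $D$ divisible by $k+1$. Now $D$ and all $D_x$ are
$O(n^2q^r)=O(n^{24.2})$.

A star has $k+1$ hands. All of them contain $x$ if $x$ lies in the centre, and exactly one does
otherwise. So we must add $C'=D/(k+1)$ stars, and increase the number of centres containing $x$
by $b'_x=(D_x-C')/k$. These numbers are $O(n^{23.2})$, they are integers by \eqref{Cong}, and
$\sum_xb'_x=(s-1)C'$. Add or remove $|C'|$ single stars. The changes still required sum to zero,
and their partial sums over $1,\dots,x$ are $O(n^{24.2})=o(M)$. We obtain them by changing our
choices in the pairs of stars.
\end{proof}

Fix this selection. It remains to share its error among the stations so that each share is
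balanced.

\begin{lem}\label{Local}
The error $\eps$ is a sum of balanced corrections, one at each station.
\end{lem}

\begin{proof}
Assign each hand with $\eps=-1$ to its owner. A hand $S$ with $\eps(S)=1$ is not bad. We choose
a pair $e\subset S$ as follows. If $S$ is near a pattern, then at least $s-24$ of its elements
are lone and lie in classes of that pattern, and we take two of them. If not, and $S$ has two
elements in one class, we take these. In the remaining case $S$ has an owner, so it must be blue,
and we take any pair. In each case $S\setminus e$ contains $r$ elements that are lone in $S$.
With these as its setting, $S\setminus e$ is a station, and $e\in R_\lambda$ for its link
$\lambda$. Assign $S$ to this station. Now $\eps=\sum_\sigma f_\sigma$, where each $f_\sigma$ is
a correction whose support has maximum degree $O(\beta n)$.

Suppose that a red hand $S$ is owned by $\sigma$, and consists of the elements of another station
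$\sigma'$ and two vertices of its link. To {\it pass} $S$ from $\sigma$ to $\sigma'$ is to set
$f_\sigma(S)=-1$ and $f_{\sigma'}(S)=1$. If no hand is passed twice, then the $f_\sigma$ remain
corrections with sum $\eps$.

A {\it route} between two stations is formed with new variables $w_1,\dots,w_{s-2}$. Starting at
either end $T\cup Z$, replace first the elements of $Z$ and then those of $T$ by
$w_1,w_2,\dots$, one at a time. Regard each intermediate set as a station. Its setting is $T$ as
long as it contains $T$, and $\{w_1,\dots,w_r\}$ afterwards, which makes sense because
$j-2\ge r$. The union of two consecutive stations of a route is an $(s-1)$-set, which we denote
by $E$.

First we make each total $\sum_ef_\sigma(e)$ zero. These totals are $O(\beta n^2)$ and sum to
$D=0$. Match the positive units with the negative units, and take a route from each positive unit
to its mate. At each step of the route pass a hand $E+y$ forwards, where $y$ is a new variable.
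These hands form a template in which we require the colour red and the appropriate labels. Its
sets of symbols are $O(\beta n)$-spread, so Lemma \ref{Embed} applies with $d=s$. By parts (b) and
(c) of that lemma, the intermediate sets are indeed stations and the passes are legitimate.
Afterwards every total is zero, and the supports have maximum degree
$\Delta=O(\beta p^{-O(1)}n)$.

Now consider the vector of degrees $\big(\sum_yf_\sigma(xy)\big)_x$ of each $f_\sigma$. Its
entries sum to zero. Write it as a sum of differences $\mathbf e_y-\mathbf e_{y'}$ of unit
vectors, with no cancellation, and draw an arc from $y$ to $y'$ for each. Since all totals and
all $D_x$ vanish, these vectors sum to zero over all stations. The arcs of all stations therefore
split into simple directed cycles.

Triangulate each cycle in a zigzag, so that each of its vertices lies in at most three faces; a
cycle of length two is a single face. Give each face a {\it host}, which is a station made of
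$s-2$ new variables, $r$ of them forming its setting. Transfer the vector of each arc from its
station to the host of the adjacent face. Across each diagonal $yy'$, transfer
$\pm(\mathbf e_y-\mathbf e_{y'})$ between the two hosts, with the sign chosen so that each host
receives the oriented boundary of its face. That boundary sums to zero. So after these transfers
every degree vector is zero.

To transfer $\mathbf e_y-\mathbf e_{y'}$, take a new variable $v$ and two routes. Along the first,
pass every $E+y$ forwards and every $E+v$ backwards. Along the second, pass every $E+v$ forwards
and every $E+y'$ backwards. The first route carries $\mathbf e_y-\mathbf e_v$ from one end to the
other, and the second carries $\mathbf e_v-\mathbf e_{y'}$.

These hands form a template. Each variable lies in $O(1)$ of them. No two have the same variables,
because at least one end of every route is a host. Each set of symbols is contained in a set
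consisting of the elements of a station and an end of one of its arcs, and each arc accounts for
$O(1)$ of them. They are therefore $O(\Delta)$-spread. Apply Lemma \ref{Embed} once more, avoiding
the hands already passed. All the corrections are now balanced.
\end{proof}

\subsection{Proof of Theorem \ref{Main}}\label{Proof}

Take the selection of Lemma \ref{Global}. By Lemmas \ref{Local} and \ref{Absorb}, there are switches
that add $\eps$ to the multiplicities of its hands and alter no block. After these switches, the
selected tours together contain each hand outside $\cX$ exactly once, and no hand in $\cX$. Each
lane and each star still shares its block, a word of length $k-1$, with the backbone. Splice them
all into the backbone. We obtain a packing of length
$\binom nk-\ell=n\lfloor\binom nk/n\rfloor$.

Suppose that some packing were longer. It would omit fewer than $\ell<k$ of the $k$-sets. The number
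of omitted $k$-sets that contain a symbol $x$ is congruent to $\binom{n-1}{k-1}$ modulo $k$. Being
less than $k$, it is the same for all $x$. Hence all symbols occur equally often, and the length of
the packing is a multiple of $n$. But no multiple of $n$ lies above $\binom nk-\ell$ and is at most
$\binom nk$. \qed

\section{Remarks}\label{Remarks}

The number $160$ comes from one comparison. The trails of Lemma \ref{Travel} vary eleven elements of
the hand, which leaves room for about $n^{s-22.8}$ separated cores. We need more cores than lanes,
which led to $r=37$, and more cores than bad hands, which by \eqref{Bad} requires $s$ to be large. We
have not tried to optimize these numbers. A more economical way of joining tours would lower them.

Theorem \ref{Main} falls short of the suggestion $n_0(k)=k+3$ in two respects. It leaves open the
values $3\le s<160$, and it fixes $s$ before $n$, so it does not by itself bound $n_0(k)$. The case
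$s=3$ seems to need a new idea. Joining two unrelated orderings then costs about $n^2$ of the $n^3/6$
available sets, so the long tours would have to be ordered in closely related ways.

\end{document}
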